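\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dd}{\mathinner{.\,.}}
\DeclareMathOperator{\lca}{lca}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\bt}{bot}

\title{Dynamic Heaviest Induced Ancestors\\ and Longest Common Substring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Charalampopoulos, Dudek, Gawrychowski, and Pokorski determined the query time of the static Heaviest Induced Ancestors (HIA) problem in near-linear space. This also settled the cost of maintaining a longest common substring (LCS) when only one of the two strings changes. When both strings are edited, the best published bound is $\cO(\log^7 n)$ amortized time with high probability [Charalampopoulos, Gawrychowski, Pokorski; ICALP 2020].

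We maintain an LCS of two dynamic strings deterministically in $\cO(\log^2 n\,(\log\log n)^2)$ amortized time per edit. For detecting a common substring of a prescribed length, we obtain $\cO(\log n\,(\log\log n)^2)$ amortized time with high probability, which is optimal up to $\operatorname{polyloglog} n$ factors.

There are two main ingredients. The first is a dynamic HIA data structure whose updates and queries are within a $\operatorname{polyloglog} n$ factor of the static lower bound. The second is a reduction from dynamic closest pair to dynamic nearest neighbor search, for an arbitrary distance function, that loses one logarithmic factor. The general reduction of Eppstein [DCG 1995] loses two.
\end{abstract}

\section{Introduction}

A longest common substring (LCS) of two strings can be read off their suffix tree~\cite{Weiner}. One edit may change that tree almost everywhere, so dynamic algorithms rely on \emph{anchoring} instead. They select some positions, called anchors, and store the text to the left and to the right of each anchor in two tries. A substring that crosses an anchor becomes a pair of nodes, one in each trie, that both have this anchor below them.

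This leads to the Heaviest Induced Ancestors problem of Gagie, Gawrychowski, and Nekrich~\cite{GGN}. Let $T_1$ and $T_2$ be rooted trees with integer node weights $w(\cdot)$ that do not decrease towards the leaves. Every \emph{label} has its own leaf in each tree, and we identify it with these leaves. We take the trees to be full binary, since a node of larger degree can be replaced by several nodes of equal weight. In the dynamic version each label is active or inactive, and nodes $u\in T_1$ and $v\in T_2$ are \emph{induced} if some active label lies below both.

\medskip
\noindent\fbox{\begin{minipage}{0.97\textwidth}
\textsc{Dynamic Heaviest Induced Ancestors}\\
\textbf{Add:} Create an inactive label. In each tree, a given node gets a new parent, whose other child is the new leaf. The new nodes come with weights.\\
\textbf{Toggle:} Activate or deactivate a label.\\
\textbf{Query:} Given $u\in T_1$ and $v\in T_2$, return an induced pair of their ancestors with the largest total weight, together with a label that induces it.
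\end{minipage}}

\subparagraph{Previous results and our contribution.}
After work of Gagie et al.~\cite{GGN} and Abedin et al.~\cite{AHGT}, Charalampopoulos, Dudek, Gawrychowski, and Pokorski~\cite{CDGP} answered static HIA queries in $\cO(\log n/\log\log n)$ time and near-linear space. This matches a lower bound of Charalampopoulos, Gawrychowski, and Pokorski~\cite{CGP}, and it gives the same update time for the LCS of a static and a dynamic string.

In the \emph{fully dynamic} LCS problem, both strings undergo insertions, deletions, and substitutions of letters. After each edit we report the length of an LCS and its position in each string. Here the known bounds are far apart; see Table~\ref{tab}. Our main result is the following.

\begin{theorem}\label{thm:lcs}
An LCS of two strings of length at most $n$ can be maintained deterministically in $\cO(\log^2 n\,(\log\log n)^2)$ amortized time per edit. The preprocessing time and the space are $\cO(n\log n\,(\log\log n)^2)$.
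\end{theorem}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|c|}
\hline
\textbf{Problem} & \textbf{Update time} & \textbf{Paper}\\ \hline
LCS & $\Omega(\log n/\log\log n)$ & \cite{CGP}\\ \hline
LCS & $n^{2/3}\log^{\cO(1)}n$ & \cite{ACPR}\\ \hline
LCS & $\cO(\log^7 n)$, amortized, randomized & \cite{CGP}\\ \hline
LCS & $\cO(\log^2 n\,(\log\log n)^2)$, amortized, deterministic & Theorem~\ref{thm:lcs}\\ \hline
prescribed length & $\cO(\log n\,(\log\log n)^2)$, amortized, randomized & Theorem~\ref{thm:threshold}\\ \hline
\end{tabular}
\caption{Bounds for two fully dynamic strings.}\label{tab}
\end{table}

The core of the solution is a dynamic counterpart of the result of~\cite{CDGP}. Throughout, let
\[\lambda=(\log\log n)^2/\log\log\log n .\]

\begin{theorem}\label{thm:hia}
Starting from one inactive label, any sequence of $m\le n$ dynamic HIA operations with weights in $[0,n^{\cO(1)}]$ can be executed online and deterministically in $\cO(m\lambda\log n)$ time and $\cO(m\log n)$ space.
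\end{theorem}

\subparagraph{Further applications.}
Theorem~\ref{thm:lcs} leaves a gap of roughly one logarithmic factor, which we do not close. We do close it, up to $\operatorname{polyloglog} n$ factors, when the length of interest is fixed in advance.

\begin{theorem}\label{thm:threshold}
For any $\ell$ given at preprocessing, we can maintain whether two strings of length at most $n$ have a common substring of length $\ell$ in $\cO(\log n\,(\log\log n)^2)$ amortized time per edit, with high probability. This problem requires $\Omega(\log n/\log\log n)$ amortized time.
\end{theorem}

Our second ingredient does not involve strings. Suppose that a nearest neighbor data structure supports insertions, deletions, and queries in $t(n)$ amortized time. Eppstein~\cite{Eppstein} used it to maintain a closest pair in $\cO(t(n)\log n)$ amortized time per insertion and $\cO(t(n)\log^2 n)$ per deletion. Chan~\cite{Chan19} remarked that no improvement of this reduction was known. He later removed the overhead for the case of polynomial $t(n)$~\cite{Chan20}. We improve the general case.

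\begin{theorem}\label{thm:cp}
For any symmetric distance function, a closest pair or a bichromatic closest pair of at most $n$ objects can be maintained in $\cO(t(n)\log n)$ amortized time per insertion or deletion. The reduction is deterministic and uses $\cO(1)$ nearest neighbor structures and $\cO(n)$ further space.
\end{theorem}

\subparagraph{Our techniques.}
As in~\cite{GGN,CDGP}, we decompose both trees, and a query walks along $\cO(\log n)$ pairs of pieces. Our pieces are paths. Each pair of paths holds a dynamic planar point set, so an operation on a single pair may already take logarithmic time. We make these costs telescope. A query pays for the drop in subtree size along each of its paths only once. An update pays, in most pairs, only for the smaller of the two drops. The point sets are kept in splay trees sorted by one coordinate, and we show that such a tree also adapts to the distribution of queries in the \emph{other} coordinate (Lemma~\ref{lem:splay}).

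An HIA query finds the best partner of one anchor, whereas an LCS corresponds to the best pair of anchors. Storing best partners is expensive, because one deletion can invalidate many of them. Instead, for every $i$ we keep a threshold with two witnesses, both of size proportional to $2^i$: a matching of pairs that reach the threshold, and a vertex cover of all pairs that exceed it. The witnesses remain useful for $2^i$ updates, and those for $i$ are computed from those for $i+1$. Gupta and Peng~\cite{GP} used the stability of large matchings in a similar spirit for another problem.

Following~\cite{CGP}, we obtain the anchors from a locally consistent parsing. We use the length-controlled parsing of~\cite{BGP,KK}, and we handle periodicity by anchoring near the ends of runs, as in~\cite{CKPR}. An edit then changes only $\cO((\log^* n)^2)$ anchors at each of $\cO(\log n)$ scales.

\section{Preliminaries}

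We work in the word RAM model with $\Theta(\log n)$-bit words, and a letter fits in a word. Logarithms are binary. Every node is its own ancestor.

\subparagraph*{Predecessor search.}
A set of at most $n^{\cO(1)}$ integers from $[0,n^{\cO(1)}]$ can be maintained deterministically in linear space, with updates and predecessor queries in $\cO(\lambda)$ time~\cite{AT}. We also use this structure as a dictionary and for sorting.

\subparagraph*{Lowest common ancestors.}
Queries $\lca(u,v)$, insertions of leaves, and subdivisions of edges can all be supported in $\cO(1)$ time~\cite{CH}.

\subparagraph*{Splay trees.}
Give the nodes of a splay tree masses that are at least $1$ and sum to at most $B$. Let the potential be the sum, over all nodes, of the logarithm of the mass of the node's subtree. Splaying a node of mass $b$ takes $\cO(1+\log(B/b))$ amortized time, and insertions and deletions take $\cO(1+\log B)$ amortized time~\cite{ST}. After a splay, the former root has depth at most $2$.

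\subparagraph*{Deterministic coin tossing.}
Consider sequences of at least two integers from $[0,n^{\cO(1)}]$ in which adjacent elements differ. For some $\Delta=\cO(\log^* n)$, there is a rule that cuts every such sequence into blocks of $2$ to $\Delta$ elements~\cite{CV,MSU}. Whether it cuts at a given place depends only on the $\Delta$ elements on either side (fewer if the sequence ends), and can be decided in $\cO(\Delta^2)$ time.

\subparagraph*{Subsets of a list.}
The elements of a growing list of length $n^{\cO(1)}$ can be given increasing $\cO(\log n)$-bit \emph{tags}, with $\cO(\log n)$ amortized time and tag changes per insertion~\cite{BCDFZ}. The next lemma is a simple version of a structure of Kopelowitz~\cite{Kop}.

\begin{lemma}\label{lem:subsets}
Over $n^{\cO(1)}$ operations, we can maintain a list and a family of its subsets as follows. An insertion into the list takes $\cO(\lambda\log n)$ amortized time. Updating a subset, or finding its nearest members on both sides of a given list element, takes $\cO(\lambda)$ amortized time. The space is linear in the number of operations.
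\end{lemma}
\begin{proof}
Cut each subset into chunks of at most $2\lceil\log n\rceil$ consecutive members, each stored in a balanced tree. When a chunk overflows, halve it and insert a new \emph{token} into the list just before its second half. Each subset keeps its tokens in a predecessor structure keyed by their tags, and forgets a token when its chunk becomes empty. An operation on a subset needs one predecessor query and $\cO(1)$ chunks. A token belongs to one subset, so a tag change costs $\cO(\lambda)$. Hence a list insertion costs $\cO(\lambda\log n)$. A token is created only once per $\Omega(\log n)$ subset insertions.
\end{proof}

\section{A Dynamic HIA Data Structure with Nearly Optimal Time}

\subsection{Paths and Cells}

We partition each tree into downward paths that end at leaves. For a path $\pi$, let $\tp(\pi)$ and $\bt(\pi)$ be its ends, let $L(\pi)$ be the set of all labels below $\tp(\pi)$, and let $W(\pi)=|L(\pi)|$. A path \emph{hangs} from $\pi$ if the parent of its top is on $\pi$.

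The \emph{exit} of $j\in L(\pi)$ is the node $\lca(j,\bt(\pi))$. For $x\in\pi$, let $H(x)$ be the set of labels with exit $x$. It consists of one label if $x$ is a leaf, and otherwise it equals $L(\sigma)$ for the path $\sigma$ hanging at $x$. Put
\[h(x)=\log\bigl(W(\pi)/|H(x)|\bigr).\]

\begin{lemma}\label{lem:paths}
In $\cO(\log n)$ amortized time per added label, we can maintain the partition so that:
\begin{enumerate}
\item[(i)] between operations, $W(\sigma)\le\frac23W(\pi)$ whenever $\sigma$ hangs from $\pi$;
\item[(ii)] during its lifetime, a path changes only by gaining new nodes, its sets $H(x)$ only grow, and its value $W$ at most doubles;
\item[(iii)] the initial values $W$ of all paths ever created sum to $\cO(\log n)$ per added label.
\end{enumerate}
\end{lemma}
\begin{proof}
When a node gets a new parent, the parent joins the path of that node, and the new leaf forms a new path. We increment $W$ on the $\cO(\log n)$ paths above the leaf. A path whose $W$ has doubled is replaced by a fresh copy, which we charge to its increments.

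Next, while some $\sigma$ hanging at a node $x\in\pi$ violates (i), we replace $\pi$ and $\sigma$ by two new paths. One is the part of $\pi$ down to $x$ followed by $\sigma$, and has value $W(\pi)$. The other is the rest of $\pi$, and has value less than $W(\pi)/3$. The sum of $W$ over the current paths therefore drops by more than $W(\pi)/3$. This sum grows by $\cO(\log n)$ per label, which proves termination and (iii).

Violations arise only above the new leaf and at new paths. A path $\pi$ has at most $W(\pi)$ nodes, so we can afford to scan each new path and to point its nodes to it.
\end{proof}

For every path $\pi$, we store the active labels of $L(\pi)$ as a subset of the list of leaves of the \emph{other} tree, using Lemma~\ref{lem:subsets}. This lets us \emph{probe} $L(\pi)$ at a node $z$ of the other tree in $\cO(\lambda)$ time. A probe returns the lowest ancestor of $z$ that has an active label of $L(\pi)$ below it, together with such a label. It is implemented by taking the members nearest to some leaf below $z$ and computing their lowest common ancestors with $z$. The sets $H(x)$ can be probed too. In particular, one probe tests whether the top of a path and a node of the other tree are induced.

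\subparagraph{Cells.}
For paths $\pi$ in $T_1$ and $\tau$ in $T_2$, the \emph{cell} $(\pi,\tau)$ consists of the active labels in $L(\pi)\cap L(\tau)$. Each of them has an \emph{exit pair} $(x,y)\in\pi\times\tau$. An exit pair $(x,y)$ is \emph{extreme} if the cell has no exit pair $(x,y')$ with $y'$ strictly below $y$, and no exit pair $(x',y)$ with $x'$ strictly below $x$. A node belongs to at most one extreme pair of a cell. For every exit pair, some extreme pair is at least as low in both coordinates.

Two probes find the extreme pair that contains a given $x\in\pi$, if there is one, together with a label. Probe $H(x)$ at $\bt(\tau)$ to get $y$, check that $y\in\tau$, and check that probing $H(y)$ at $\bt(\pi)$ gives $x$. Nodes of $\tau$ are handled symmetrically. In a nonempty cell, the lowest exit on $\pi$ is found by one probe and belongs to an extreme pair. So we can also find some extreme pair of a cell with $\cO(1)$ probes.

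\subparagraph{The frontier.}
Fix $u\in T_1$ and $v\in T_2$. Let $\pi_1,\dots,\pi_p$ be the paths met on the way from the root to $u$, and let $a_s$ be the lowest ancestor of $u$ on $\pi_s$. Define $\tau_1,\dots,\tau_q$ and $b_t$ in the same way for $v$. By Lemma~\ref{lem:paths}, $p,q=\cO(\log n)$. Since $H(a_s)=L(\pi_{s+1})$ for $s<p$, and likewise in $T_2$,
\begin{equation}\label{eq:tele}
\sum_s h(a_s)\le\log n,\qquad \sum_t h(b_t)\le\log n .
\end{equation}
Write $(s,t)$ for the cell $(\pi_s,\tau_t)$, and regard it as empty if $s>p$ or $t>q$. The \emph{frontier} of $(u,v)$ consists of the nonempty cells $(s,t)$ for which $(s+1,t+1)$ is empty.

Let $t_s$ be the largest $t$ such that $(s,t)$ is nonempty, or $0$ if there is none. Decreasing $s$ or $t$ enlarges a cell. Hence $t_1\ge t_2\ge\cdots$, and the frontier cells are those with $t_{s+1}\le t\le t_s$.

\begin{lemma}\label{lem:frontier}
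The frontier has $\cO(\log n)$ cells and can be found with $\cO(\log n)$ probes. The sum of $\min\{h(a_s),h(b_t)\}$ over its cells is $\cO(\log n)$.
\end{lemma}
\begin{proof}
A monotone walk computes all $t_s$ with $\cO(p+q)$ probes. Charge a frontier cell $(s,t)$ to $a_s$ if $t\in\{t_s,t_{s+1}\}$, and to $b_t$ otherwise. Each $a_s$ is charged at most twice and each $b_t$ at most once. Now apply~\eqref{eq:tele}.
\end{proof}

\subsection{Restricted HIA Queries}

Within one cell, an HIA query is a question about points in the plane. For a multiset of integer points and $a,b\in\mathbb Z\cup\{\infty\}$, the \emph{restricted query} $(a,b)$ asks for a point $(x,y)$ that maximizes $\min\{x,a\}+\min\{y,b\}$.

\begin{lemma}\label{lem:splay}
There is a data structure for restricted queries with the following guarantee. Suppose that it starts with $k$ points sorted by $x$, undergoes $U$ insertions and deletions, and never holds more than $m\ge4$ points. Let $\mu,\nu$ be any probability distributions on $\mathbb Z$, not known to the structure, and put $\mu(\infty)=\nu(\infty)=1$. Then the total time is
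\[
\cO\Bigl(1+k+U\log m\log\log m+\sum_{\text{queries }(a,b)}\Bigl(1+\log\frac1{\mu(a)}+\log\frac1{\nu(b)}\Bigr)\Bigr).
\]
\end{lemma}
\begin{proof}
Keep the points in an initially balanced splay tree, ordered by $x$ with ties in an arbitrary fixed order. Every node stores the points of its subtree that maximize $y$ and $x+y$.

On a query, if some point has $y\ge b$, we descend to the last such point $P$ and splay it. Then, if $a<\infty$, we search for $a$ and splay the last node $Q$ of the search path. This node is the last point with $x\le a$ or the first point with $x>a$. Now $P$ and $Q$ have depth at most $2$, so each subtree rooted at depth $3$ lies on one side of each of them. No point before $P$ is better than $P$. In each of the other subtrees all points have $y<b$, and either all have $x\le a$ or all have $x>a$. One of its two stored points is thus its best one. Hence $\cO(1)$ candidates suffice, and it remains to bound the cost of the splays.

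Let $M$ be the maximum of $4$ and the largest size reached, so $M\le\min\{m,k+U+4\}$. A \emph{resolution} is a number $R\in\{2,4,16,256,\dots\}$ with $R\le\sqrt M$, where each term is the square of the previous one. For a resolution $R$, cut the plane into vertical slabs just after each integer $a$ with $\mu(a)\ge1/R$. Separately, cut it into horizontal slabs just before each integer $b$ with $\nu(b)\ge1/R$. A point is \emph{$R$-special} if, in the order of the tree, it is first or last in its vertical slab, or last in its horizontal slab. Then:
\begin{itemize}
\item at most $3(R+1)$ points are $R$-special at any time;
\item an update makes at most three points newly $R$-special;
\item $Q$ is $R$-special if $\mu(a)\ge1/R$, and $P$ is $R$-special if $\nu(b)\ge1/R$.
\end{itemize}

For the analysis only, an $R$-special point receives an $R$-\emph{mark} when a query splays it to the root. It keeps this mark as long as it stays $R$-special. The mass of a point is $1$, plus $M/R^2$ for each $R$ for which it is marked. The total mass is $\cO(M)$. The potential is nonnegative, and it is $\cO(k)$ initially. Removing a mark only lowers it.

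Marks are added at the root, so a splay that adds marks costs $\cO(\log M)$, including the change in potential. By the first two properties, there are $\cO(\sqrt M+U\log\log M)$ such splays. Together with the updates, they cost $\cO(M+U\log M\log\log M)$.

Consider any other splay of $Q$. Let $R$ be the least term of $2,4,16,\dots$ with $R\ge1/\mu(a)$, so that $\log R=\cO(1+\log(1/\mu(a)))$. If $R\le\sqrt M$, then $Q$ already has an $R$-mark, and the splay costs $\cO(\log R)$. Otherwise it costs $\cO(\log M)=\cO(\log R)$. The same argument applies to $P$ and $\nu(b)$.
\end{proof}

A cell has a \emph{record} exactly when it has at least two extreme pairs. The record stores the point $(w(x),w(y))$ for each extreme pair $(x,y)$. Records, and pairs within them, are located through dictionaries. Every new path gets a fresh identifier, so the records of a destroyed path can simply be abandoned. Let $w(\infty)=\infty$ and $h(\infty)=0$.

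\begin{lemma}\label{lem:record}
The record of a cell $(\pi,\tau)$ supports the following in amortized time, where $h$ is evaluated at the time of the operation:
\begin{itemize}
\item creation with $k\ge1$ pairs in $\cO(\lambda k)$;
\item insertion or deletion of a pair $(x,y)$ in $\cO(\lambda(1+\min\{h(x),h(y)\}))$;
\item the restricted query $(w(a),w(b))$, for $a\in\pi\cup\{\infty\}$ and $b\in\tau\cup\{\infty\}$, in $\cO(\lambda(1+h(a)+h(b)))$.
\end{itemize}
\end{lemma}
\begin{proof}
We use $\cO(\log\log n)$ instances of Lemma~\ref{lem:splay}. One of them holds the initial pairs. A pair inserted later goes to instance $i$, where $i\ge0$ is least with $\min\{h(x),h(y)\}\le2^i$.

The sets $H(x)$ of a path are disjoint. By Lemma~\ref{lem:paths}(ii), at most $2^{d+1}$ nodes of a path ever satisfy $h(x)\le d$ during its lifetime. A node is in at most one stored pair at a time, so instance $i$ never holds more than $2^{2^i+2}$ pairs. An insertion and the corresponding later deletion thus cost $\cO(2^i\lambda)$, which we charge to the insertion.

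Deleting an initial pair costs $\cO(\lambda(1+\log k))$. This is within the claimed bound unless the pair has a node with $h\le\frac12\log k$. There are at most $4\sqrt k$ such deletions, and we charge them to the creation.

A query is passed to every instance. Let $\mu(z)$ be the sum of $|H(x)|/W(\pi)$ over all $x\in\pi$ with $w(x)=z$, evaluated at the \emph{end} of the lifetime of $\pi$. Define $\nu$ in the same way for $\tau$. By Lemma~\ref{lem:paths}(ii), at the time of the query we have $\log(1/\mu(w(a)))\le1+h(a)$, and similarly for $b$.
\end{proof}

\subsection{Updates and Queries}

We now show that each operation takes $\cO(\lambda\log n)$ amortized time.

\subparagraph{Adding a label.}
The new label is inactive, so no cell formed by two surviving paths changes. We build the subsets of the new paths, and then their records. By Lemma~\ref{lem:paths}(iii), it suffices to spend $\cO(\lambda W(\pi))$ time on a new path $\pi$, say in $T_1$.

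List the active labels of $L(\pi)$ in the leaf order of $T_2$. Let $Y$ be the set of lowest common ancestors in $T_2$ of consecutive labels. Consider an extreme pair $(x,y)$ of a cell $(\pi,\tau)$. Unless $y$ is the lowest exit of this cell on $\tau$, both children of $y$ have a listed label below them, and so $y\in Y$. In particular, only paths $\tau$ that meet $Y$ need a record. We add the lowest exit on each such $\tau$ to $Y$, find the extreme pairs containing the nodes of $Y$, and create the records. As $|Y|\le2W(\pi)$, this takes $\cO(\lambda W(\pi))$ time.

\subparagraph{Toggling a label.}
Let $u,v$ be the leaves of the label $j$. Only the cells $(s,t)$ can contain $j$, and its exit pair in $(s,t)$ is $(a_s,b_t)$. Compute the frontier of $(u,v)$ with $j$ left out of its $\cO(\log n)$ subsets. A cell $(s,t)$ outside this frontier needs no work. Either it has no other label, and hence no record before or after the toggle, or it has another label with exit pair $(a_s,b_t)$.

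In a frontier cell, only a pair containing $a_s$ or $b_t$ can become or cease to be extreme. We find the at most two such extreme pairs before and after updating the subsets, and apply the difference to the record, deletions first. A missing record is created beforehand from the only extreme pair of the cell. A record left with one pair is discarded.

By Lemmas~\ref{lem:frontier} and~\ref{lem:record}, the changes of the pairs $(a_s,b_t)$ cost $\cO(\lambda\log n)$ in total. A changed pair $(a_s,y)$ with $y\ne b_t$ is the exit pair of another label in $H(a_s)$. Then $(s+1,t)$ is nonempty, which on the frontier forces $t=t_{s+1}$. So there are $\cO(1)$ such changes for each $s$, and each costs $\cO(\lambda(1+h(a_s)))$. By~\eqref{eq:tele}, their total is $\cO(\lambda\log n)$. Pairs $(x,b_t)$ are symmetric.

\subparagraph{Answering a query.}
Compute the frontier of $(u,v)$. Skip a frontier cell $(s,t)$ if $t<q$ and $(a_s,\tp(\tau_{t+1}))$ is induced, or if $s<p$ and $(\tp(\pi_{s+1}),b_t)$ is induced. In each remaining cell, find an extreme pair $(x,y)$ that maximizes
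\begin{equation}\label{eq:clip}
\min\{w(x),w(a_s)\}+\min\{w(y),w(b_t)\},
\end{equation}
and a label $j$ with this exit pair. Return the heaviest of the induced pairs $(\lca(u,j),\lca(v,j))$. Each of them has weight at least~\eqref{eq:clip}.

For correctness, take an optimal pair $(u',v')\in\pi_s\times\tau_t$ in which neither node can be lowered towards $u$ or $v$ while the pair stays induced. The cell $(s,t)$ is nonempty and satisfies neither condition for skipping. Hence $(s+1,t+1)$ is empty, and the cell is examined. A label inducing $(u',v')$ exits at or below $u'$ and $v'$. So the maximum of~\eqref{eq:clip} in this cell is at least $w(u')+w(v')$.

A cell without a record takes $\cO(1)$ probes, and any other cell takes one restricted query. If $(a_s,\tp(\tau_t))$ is not induced, then all exits of the cell on $\pi_s$ are above $a_s$, and we replace $a_s$ by $\infty$ in this query. If it is induced, then $t$ is the last index with this property, because the cell was not skipped. Thus each $a_s$ is used in at most one restricted query. We treat $b_t$ in the same way. By Lemma~\ref{lem:record} and~\eqref{eq:tele}, the query costs $\cO(\lambda\log n)$.

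Each operation allocates $\cO(\log n)$ words in the amortized sense. This proves Theorem~\ref{thm:hia}.

\section{Maintaining a Heaviest Edge with Logarithmic Overhead}

We consider implicit graphs under insertions and deletions of vertices. The presence and the weight of an edge depend only on its endpoints. A \emph{search set} is a set of vertices of one graph that supports insertions, deletions, and \emph{searches}. A search from a vertex $v$ returns a heaviest edge between $v$ and the set.

The next lemma uses the nearest-neighbor chain algorithm (see~\cite{Murtagh}). It alternates between two search sets in the manner of Eppstein's conga lines~\cite{Eppstein}.

\begin{lemma}\label{lem:chain}
Suppose that we have a search set holding all vertices and an empty search set. Given a set $A$ of vertices, let $E_A$ be the set of edges incident to $A$. With $\cO(|A|)$ search-set operations, we can find a matching $F\subseteq E_A$ such that every edge of $E_A$ shares an endpoint with an edge of $F$ that is at least as heavy.
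\end{lemma}
\begin{proof}
We remove vertices one by one and restore both search sets at the end. An edge of $E_A$ is \emph{available} if neither endpoint has been removed. We put $A$ into the second search set. A heaviest available edge at $v$ is then found by one search, in the first set if $v\in A$ and in the second set otherwise.

We keep a stack. Each of its vertices except the top one is joined to the next by one of its heaviest available edges, and the weights of these edges strictly increase. When the stack is empty, we push a remaining vertex of $A$, or stop if there is none. Otherwise, let $v$ be the top vertex.
\begin{itemize}
\item If $v$ has no available edge, then it is alone on the stack, and we remove it.
\item If the edge to its predecessor is a heaviest available edge at $v$, we add this edge to $F$ and remove both endpoints.
\item Otherwise, we push the other endpoint of a heaviest available edge at $v$. This edge is heavier than all stack edges, so that endpoint is not yet on the stack.
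\end{itemize}
Every pushed vertex is in $A$ or is eventually matched to a vertex of $A$. So there are $\cO(|A|)$ steps. For $e\in E_A$, consider the first time that an endpoint of $e$ is removed. Since $e$ is available then, this endpoint is matched by an edge at least as heavy as $e$.
\end{proof}

We will have one graph for each of $\cO(\log n)$ scales. Treating them separately would cost a further logarithmic factor, so we handle them together.

\begin{theorem}\label{thm:edge}
Let $G_0,\dots,G_K$, where $K=\cO(\log n)$, be graphs with at most $n$ vertices each. Suppose that a \emph{step} inserts or deletes at most $g$ vertices in every graph. Using three search sets per graph, we can report after each step a heaviest edge of the last graph that has an edge. A step takes $\cO(g\log n)$ amortized search-set operations and additional time. Initialization takes $\cO(1)$ search-set operations per vertex.
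\end{theorem}
\begin{proof}
We maintain a maximal matching $M_k$ in each $G_k$ and keep the unmatched vertices in a search set. A vertex that is new, or has lost its partner, performs one search in this set. So a vertex update takes $\cO(1)$ operations and changes $|M_k|$ by at most one. The other two search sets serve Lemma~\ref{lem:chain}.

Let $m_i=g2^i$. An \emph{$i$-certificate} for a graph consists of a threshold $\theta$ and
\begin{enumerate}
\item[(a)] a matching $N$ of $m_i$ edges, each of weight at least $\theta$;
\item[(b)] a set $C$ of at most $2m_i$ vertices that covers all edges heavier than $\theta$.
\end{enumerate}
For $0\le i\le\lceil\log n\rceil$, whenever the number of steps so far is divisible by $2^i$, we compute an $i$-certificate for the last graph $G_k$ with $|M_k|\ge m_i$. If no such graph exists, as is always the case for the largest $i$, there is no $i$-certificate. Larger values of $i$ are handled first. Hence the latest computation for $i+1$ took place at most $2^i$ steps earlier, and each graph has had at most $m_i$ vertex updates since then.

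We first obtain, in the current $G_k$, a threshold $\theta'$, a matching $N'$ of $m_i$ edges of weight at least $\theta'$, and a set $A$ of at most $6m_i$ vertices that covers all edges heavier than $\theta'$.

\emph{Case 1: $|M_k|<3m_i$.} Take $\theta'=-\infty$ and $N'\subseteq M_k$, and let $A$ consist of all endpoints of $M_k$.

\emph{Case 2: $|M_k|\ge3m_i$.} At the latest computation for $i+1$ we had $|M_k|\ge2m_i=m_{i+1}$. So an $(i+1)$-certificate was computed for some $G_{k'}$ with $k'\ge k$. We still have $|M_{k'}|\ge m_i$, and therefore $k'=k$. Let $\theta'$ be the threshold of that certificate. At least $m_i$ edges of its matching survive, and they provide $N'$. Let $A$ consist of the current vertices that are in its cover or were inserted later. There are at most $5m_i$ of them.

Apply Lemma~\ref{lem:chain} to $A$, and keep in $F$ only the edges heavier than $\theta'$. Every edge of $G_k$ heavier than $\theta'$ shares an endpoint with an edge of $F$ that is at least as heavy.
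\begin{itemize}
\item If $|F|<m_i$, take $\theta=\theta'$ and $N=N'$, and let $C$ consist of the endpoints of $F$.
\item Otherwise, let $N$ consist of $m_i$ heaviest edges of $F$, found by linear-time selection. Let $\theta$ be their least weight, and let $C$ consist of their endpoints. Every edge of $F$ heavier than $\theta$ is in $N$, so (b) holds.
\end{itemize}
This takes $\cO(m_i)$ operations once per $2^i$ steps, which sums to $\cO(g\log n)$ per step. At initialization, only values $m_i\le\max_k|M_k|$ need any operations, and they form a geometric series.

To report the answer, take the last $k$ with $M_k\ne\emptyset$. If $|M_k|<g$, search the whole graph from every endpoint of $M_k$. Otherwise $G_k$ has a fresh $0$-certificate, and we search from every vertex of $C$. This finds a heaviest edge if its weight exceeds $\theta$. If no weight exceeds $\theta$, then every edge of $N$ is a heaviest edge.
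\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cp}]
Take $K=0$, $g=1$, and the complete or complete bipartite graph weighted by negated distances. A search set is one nearest neighbor structure for each color. If the query object is in the set, we remove it for the duration of the search. The certificates, and the lists of vertices inserted since they were computed, take $\cO(n)$ space in total.
\end{proof}

\section{A Fully Dynamic LCS Data Structure}

Let $S_1,S_2$ be the two strings, and let $Z=S_1\#S_2$ for a new letter $\#$. A \emph{position} $i\in\{0,\dots,|Z|\}$ is the gap after the first $i$ letters, and $Z[i\dd j)$ is the text between positions $i$ and $j$. We rebuild everything after each \emph{phase} of at most $n$ edits. The values that $Z$ takes within a phase are its \emph{versions}.

\subsection{Parsing and Anchors}

We partition $Z$ into \emph{phrases}, whose ends are called \emph{boundaries}. After round $0$, the phrases are the letters, and they are their own \emph{names}. In round $k=1,\dots,K$, where $K=\lceil\log(2n+1)\rceil$, a phrase is \emph{short} if its length is at most $2^k$. The round has two stages.
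\begin{enumerate}
\item Every maximal sequence of at least two short phrases with equal names is merged into a \emph{power}. The repeated phrase is its \emph{root}. It remains a power until it is merged again.
\item Every maximal sequence of at least two short phrases is cut into blocks by deterministic coin tossing on their names. Each block is merged into one phrase.
\end{enumerate}
After each stage, every phrase gets a new integer name. The name is assigned by a dictionary keyed by the stage and by the run-length encoded sequence of names of the phrase's parts. Entries are kept for the whole phase. Adjacent short phrases have different names after the first stage, as coin tossing requires.

Let $c=2\Delta+4$, $\alpha_k=c2^k$, and $\Lambda_k=8\alpha_k$, and put $\Lambda_{-1}=0$. Note that $c^2=\cO(\log\log\log n)$.

\begin{lemma}\label{lem:parse}
The parsing has the following properties.
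\begin{enumerate}
\item[(a)] After round $k$, two consecutive phrases have total length greater than $2^k$.
\item[(b)] After round $k$, every phrase longer than $\Delta2^k$ is a power. If a power was formed in round $j$, then its root length $\rho$ satisfies $\rho\le2^j$ and $\alpha_j<4c\rho$.
\item[(c)] Whether $i$ is a boundary after a given stage of rounds $0,\dots,k$ is a function of $Z[i-\alpha_k\dd i+\alpha_k)$, with blanks read outside $Z$. This function is the same in all versions.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We use induction. The claim is clear if one of the two phrases was not short before the second stage. Otherwise both are blocks, and each contains two consecutive phrases of round $k-1$.

(b) Letters and blocks have length at most $\Delta2^k$. A root is short, and (a) gives $2\rho>2^{j-1}$.

(c) A name is determined by the letters and the earlier boundaries within the phrase. So the decision at $i$ depends only on the letters and earlier boundaries within distance $2^k$ in the first stage, and within distance $(\Delta+1)2^k$ in the second. The claim follows by induction, since $\alpha_{k-1}+(\Delta+2)2^k=\alpha_k$.
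\end{proof}

\subparagraph{Updating the parsing.}
By (a), $Z$ is a single phrase after round $K$. Each name stores its length and its parts, and a power also stores its root length. Descending from the name of $Z$, we can list, for both stages of every round $k$, the phrases within distance $3\Lambda_k$ of a given position. By (a), there are $\cO(c)$ of them per stage, so this takes $\cO(c^2\log n)$ time.

On an edit, we produce these lists around the edit and process the stages upwards. By (c), boundaries farther than $\alpha_k$ from the edit are only shifted, and phrases that far away keep their names. We recompute the $\cO(c)$ other boundaries from the list of the previous stage and name the affected phrases. For a long power, its far end is a surviving boundary, its root is in the previous list, and its exponent is obtained by division. The total time is $\cO(c^2\lambda\log n)$.

\subparagraph{Anchors.}
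Let $D=4c+2$. The \emph{anchors of scale $k$} are the boundaries after round $k$ and, inside every phrase after round $k$ that is a power with root length $\rho$, the positions at distance $\rho,2\rho,\dots,D\rho$ from either end. Every position is an anchor of scale $0$. An anchor of scale $k\ge1$ is also an anchor of scale $k-1$.

The \emph{right context} of an anchor of scale $k$ consists of the next $\Lambda_k$ letters. Its \emph{left context} consists of the previous $\Lambda_k$ letters, read backwards. Both are cut off at the ends of $Z$. An anchor is \emph{red} if its position is at most $|S_1|$, and \emph{blue} otherwise. The \emph{value} of a red and a blue anchor is the length of the longest common prefix of their left contexts plus that of their right contexts. As $\#$ occurs only once, the value is the length of a common substring of $S_1$ and $S_2$.

\begin{lemma}\label{lem:sync}
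Consider two occurrences, possibly in different versions, of a string of length $\ell\ge4\alpha_k$. Measure positions from the starts of the occurrences, and let $I=[\alpha_k,\ell-\alpha_k]$. After round $k$, one of the following holds:
\begin{enumerate}
\item[(i)] some position in $I$ is a boundary in both occurrences;
\item[(ii)] $I$ lies strictly inside phrases $[s,e]$ and $[s',e']$, respectively. These are powers formed in the same round $j\le k$, they have the same root length $\rho$, and $s\equiv s'\pmod\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:parse}(c), the occurrences have the same boundaries in $I$ after every stage up to round $k$. If none remains, then by Lemma~\ref{lem:parse}(b) each occurrence has a power containing $I$. Both powers were formed in the stage that removed the last boundaries in $I$. There were at least two such boundaries, and they were exactly the ends of copies of the root in $I$.
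\end{proof}

\begin{lemma}\label{lem:anchor}
If $S_1$ and $S_2$ have a common substring $X$ of length $\ell\in(\Lambda_{k-1},\Lambda_k]$, then some red and blue anchors of scale $k$ have value at least $\ell$.
\end{lemma}
\begin{proof}
It suffices to find occurrences of $X$ in $S_1$ and $S_2$, and an offset in $[0,\ell]$ that is an anchor in both. This is immediate for $k=0$. For $k\ge1$ we have $\ell>4\alpha_k$, and we may assume case (ii) of Lemma~\ref{lem:sync}.

If $\max\{s,s'\}\ge\alpha_j$, then by Lemma~\ref{lem:parse}(c) this position is a boundary in both occurrences when the powers are formed. So $s=s'$ is a common anchor. Assume therefore that $s,s'<\alpha_j$. If both are positive, they differ by less than $4c\rho$, and the larger one is a common anchor. Symmetrically, there is a common anchor if $e,e'<\ell$.

In the remaining case, $\min\{s,s'\}\le0$ and $\max\{e,e'\}\ge\ell$. Then $X[0\dd\ell-\alpha_k)$ and $X[\alpha_k\dd\ell)$ both have period $\rho$. They overlap in at least $\rho$ letters, so $X$ has period $\rho$. As long as $s\le-\rho$, we shift the first occurrence to the left by $\rho$. This gives another occurrence of $X$ in the same string, and increases $s$ and $e$ by $\rho$. We do the same with the second occurrence, and obtain $-\rho<s,s'<\alpha_j$. Let $o\in[\alpha_j,\alpha_j+\rho)$ be congruent to $s$ modulo $\rho$. It lies inside both powers, at distance less than $\alpha_j+2\rho<D\rho$ from their starts. So it is a common anchor.
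\end{proof}

\subsection{Tries of Contexts}

For each scale, we keep the current anchors in a balanced tree, ordered by position and storing the gaps between them. After an edit, we process the scales in increasing order. At scale $k$ we delete the anchors of the old phrases within distance $\Lambda_k$ of the edit, and we create the anchors of the new such phrases. This affects at most $g=\cO(c^2)$ anchors. All other anchors keep their contexts and colors.

Every created anchor becomes a label, which is kept until the phase ends. For each scale, the left contexts of its labels form a tree $T_1$, and the right contexts form a tree $T_2$. The leaves are in lexicographic order, the weight of a leaf is the length of its context, and $w(\lca(x,y))$ is the length of the longest common prefix of $x$ and $y$.

To \emph{compare} two contexts means to find their order and the length of their longest common prefix. For two contexts that are already in the same tree, this takes $\cO(1)$ time using tags and an $\lca$ query.

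\begin{lemma}\label{lem:trie}
For a new anchor, the arguments of the corresponding Add operation can be computed in $\cO(c^2\log n)$ time.
\end{lemma}
\begin{proof}
With a new anchor of scale $k\ge1$, we store a snapshot of the $\cO(c)$ phrases of round $k-1$ within distance $2\Lambda_k$. It records their ends, their root lengths, and the labels of all their anchors of scale $k-1$. We first show how to compare two right contexts of scale $k$ in $\cO(c^2)$ time. Left contexts are symmetric. At scale $0$ we store the letters and compare them directly.

Let $Y,Y'$ be the suffixes that start at the two anchors, in the versions of their snapshots. We maintain an offset $o$, initially $0$, that is an anchor of scale $k-1$ in both and satisfies $Y[0\dd o)=Y'[0\dd o)$. We stop when $o\ge\Lambda_k$, and we ignore any mismatch beyond the first $\Lambda_k$ letters.

Compare the contexts of scale $k-1$ at $o$. If they differ, or are shorter than $\Lambda_{k-1}$, we are done. Otherwise, apply Lemma~\ref{lem:sync} to them with $k-1$ in place of $k$. In case (i), move $o$ to the common boundary. In case (ii), let $e\le e'$ be the ends of the powers in $Y$ and $Y'$, exchanging the roles of the strings if necessary. The strings agree up to $e$. If $e'-e\le D\rho$, then $e$ is an anchor in both, and we move $o$ to $e$.

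Suppose that $e'-e>D\rho$. When the powers are formed, $e$ is a boundary in $Y$ but not in $Y'$. The $\alpha_j$ letters before $e$ agree, so by Lemma~\ref{lem:parse}(c) there is a mismatch, possibly with a blank, among the $\alpha_j$ letters after $e$. In $Y'$, the $D\rho>\alpha_j$ letters after $e$ equal those after the anchor $e'-D\rho$. We thus find the first mismatch by comparing the context at $e$ in $Y$ with the context at $e'-D\rho$ in $Y'$. Every move increases $o$ by at least $\alpha_{k-1}$, so there are at most $16$ moves.

We keep the leaves of each tree in a balanced search tree and locate the new context $x$ with $\cO(\log n)$ comparisons. Let $y$ be the neighbor of $x$ with the longer common prefix, say of length $d$. Let $z$ be the highest ancestor of $y$ with weight greater than $d$, or $y$ itself if there is none. The leaves below $z$ are $y$ and those sharing more than $d$ letters with $y$. We find the ends of this range by binary search, and $z$ is their lowest common ancestor. The range is adjacent to $x$ in lexicographic order. Giving $z$ a new parent of weight $d$, with $x$ as its other child, therefore preserves all the invariants.
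\end{proof}

\subsection{Maintaining the Answer}

\begin{proof}[Proof of Theorem~\ref{thm:lcs}]
The vertices of $G_k$ are the current anchors of scale $k$. A red and a blue anchor are joined by an edge, weighted by their value, if this value exceeds $\Lambda_{k-1}$. Suppose that the LCS has length $\ell\in(\Lambda_{k-1},\Lambda_k]$. No value exceeds $\ell$. By Lemma~\ref{lem:anchor}, $G_k$ is then the last graph with an edge, and its heaviest edge has weight $\ell$. The positions and the left contexts of the two anchors locate the LCS in $\cO(\log n)$ time. If no graph has an edge, the LCS is empty.

We apply Theorem~\ref{thm:edge}. A search set of scale $k$ consists of two instances of Theorem~\ref{thm:hia} on the trees of that scale. Its red members are active in one instance, and its blue members in the other. A search from an anchor is an HIA query for its two leaves in the instance of the opposite color. An edit thus causes $\cO(c^2\log n)$ amortized HIA operations and applications of Lemma~\ref{lem:trie}. They take
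\[\cO(c^2\lambda\log^2 n)=\cO(\log^2 n\,(\log\log n)^2)\]
time in total.

By Lemma~\ref{lem:parse}(a), a version has $\cO(n)$ phrases and $\cO(cn)$ anchors over all scales. So the structure is built in $\cO(cn\lambda\log n)$ time. With phases of $\lceil n/\log n\rceil$ edits, rebuilding is within the claimed amortized bound. A phase performs $\cO(c^2n)$ HIA operations, and hence the space is $\cO(c^2n\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Choose $k$ with $\ell\in(\Lambda_{k-1},\Lambda_k]$. We maintain the parsing and only the anchors of scale $k$, and we join a red and a blue anchor if their value is at least $\ell$. By Lemma~\ref{lem:anchor}, the answer is positive exactly when a maximal matching in this graph is nonempty. As in the proof of Theorem~\ref{thm:edge}, maintaining such a matching takes $\cO(c^2)$ HIA operations per edit.

To compare contexts without the lower scales, we use the structure of Gawrychowski et al.~\cite{GKKLS}. It maintains a collection of strings of total length $n^{\cO(1)}$ under non-destructive splits and concatenations in $\cO(\log n)$ time with high probability. It adds an explicit string $X$ in $\cO(|X|+\log n)$ time, and it compares two strings in $\cO(1)$ time. We store $Z$, its reverse, and the contexts in it, with $\cO(c^2)$ operations per edit. With phases of $n$ edits, the amortized time is $\cO(c^2\lambda\log n)$.

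For the lower bound we use indexing under insertions and deletions, as does~\cite{CGP}. Maintaining $m$ bits under flips and prefix parity queries requires $\Omega(\log m/\log\log m)$ amortized time, even with randomization~\cite{FS,PD}. Take $\ell=2$, $S_1=(\mathtt a^{4m}(\mathtt{01})^{2m})^m$, and $S_2=\mathtt{b1}$. To set or clear bit $i$, insert or delete an $\mathtt a$ at the initial midpoint of the $i$-th run of $\mathtt a$'s. Letters are shifted by at most $m$, so this position remains inside that run. The parity of the first $i$ bits determines the letter that now follows the initial midpoint of the $i$-th copy of $(\mathtt{01})^{2m}$. We learn this letter by inserting $\mathtt b$ there, reading the answer, and deleting $\mathtt b$ again. Since $n=\Theta(m^2)$, the bound follows.
\end{proof}

\end{document}
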